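\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sk}{\overline{\nabla}_\infty}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}[2]{\mathrm{PD}(#1,#2)}
\newcommand{\x}[2]{\mathbf{X}_{#1,#2}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Remark}
\begin{document}

\title[Equations and genealogy in the Kingman simplex]{Stochastic equations and genealogy for the two-parameter diffusions in the Kingman simplex}
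\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
We give two pathwise constructions of the diffusions $\x\al\te(t)$, where $0\le\al<1$ and $\te>-\al$, that Petrov \cite{Pe} introduced in the Kingman simplex
\[
\sk=\Bigl\{x=(x_1,x_2,\dots)\colon x_1\ge x_2\ge\dots\ge0,\ \sum_i x_i\le1\Bigr\}.
\]
The process $\x\al\te(t)$ is reversible with respect to the Poisson--Dirichlet measure $\pd\al\te$. Its generator is defined on polynomials in the power sums of the coordinates. On the face $\nabla_\infty$, where the coordinates add up to one, it acts as
\begin{equation}\label{gen}
A=\sum_{i,j}x_i(\delta_{ij}-x_j)\frac{\partial^2}{\partial x_i\partial x_j}-\sum_i(\te x_i+\al)\frac{\partial}{\partial x_i}.
\end{equation}
Two questions were left open in \cite{Pe}. The first is what (\ref{gen}) says about the motion of the coordinates, since for $\al>0$ the apparent drift drives the small ones out of the simplex. The second is whether the case $\al>0$ belongs to population genetics, as the case $\al=0$ does.

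Our answer to the first question is a system of equations for the partial sums $h_k(x):=x_1+\dots+x_k$. Let $W$ be a space-time white noise on $[0,1]\times[0,\infty)$, and put $b(h,u):=\sqrt2\,(\one_{u\le h}-h)$. Writing $H_k=h_k(X)$, consider
\begin{equation}\label{sde}
dH_k=\int_0^1b(H_k,u)\,W(du,dt)-(\te H_k+\al k)\,dt+dL_k,\qquad k=1,2,\dots.
\end{equation}
A \emph{solution} is a continuous adapted process $X$ in $\sk$ which satisfies (\ref{sde}) with some continuous nondecreasing processes $L_k$, where $L_k(0)=0$ and $L_k$ grows only when $X_k=X_{k+1}$. Any filtration in which $W$ is a white noise is allowed. A solution is \emph{proper} if, almost surely, $X(t)\in\nabla_\infty$ for almost every $t$. We write $x\preceq y$ if $h_k(x)\le h_k(y)$ for all $k$; this is the \emph{dominance order}.

Our answer to the second question is a population that occupies the levels $1,2,\dots$. For each pair $i<j$, at rate $2$, everybody at level $j$ or above moves up by one, and the individual at level $i$ is replaced by two sisters at levels $i$ and $j$. For each $j$, at rate $\te$, an immigrant of a new type is inserted at level $j$.\footnote{The change needed when $\te<0$ is described in \S\ref{s51}.} This is the neutral lookdown model, whose genealogy is Kingman's coalescent. The parameter $\al$ enters only through the following rule.

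\begin{quote}
At each birth, with probability $\al$, one of the sisters is chosen by a fair coin and marked. She receives a new type if her sister is the lowest of all the other carriers of the parental type. In every other case the type is inherited.
\end{quote}

\smallskip
{\bf Main theorem}. {\em
{\rm(1)} For every $x\in\sk$ the system {\rm(\ref{sde})} has a proper solution which starts from $x$ and is adapted to $W$. Proper solutions are pathwise unique and have the law of $\x\al\te(t)$;

{\rm(2)} Let $X$ be a proper solution. Let $X'$ be any solution driven by the same noise, with parameters $\al'\ge\al$ and $\te'+\al'\ge\te+\al$. If $X'(0)\preceq X(0)$, then almost surely $X'(t)\preceq X(t)$ for all $t$. In particular, the diffusion is the greatest solution of {\rm(\ref{sde})};

{\rm(3)} All proper solutions merge in finite time. There is a stopping time $\tau$, depending only on $W$, after which any two of them almost surely coincide, and
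\[
e^{-\sigma t}\le\P(\tau>t)\le Ce^{-\sigma t},
\]
where $\sigma=2(1+\te)$ is the spectral gap and $C=C(\al,\te)$;

{\rm(4)} Start the population from Kingman's paintbox with frequencies $x$. Then the ranked type counts on the first $n$ levels form the $n$th up/down Markov chain of \cite{Pe} in continuous time. Divided by $n$, they converge almost surely, uniformly on bounded time intervals, to a copy of $\x\al\te(t)$ starting from $x$;

{\rm(5)} Conversely, let $\te\ge0$. Every inheritance rule in the sense of \S\ref{s53} that preserves exchangeability produces the up/down chains with some $\al\in[0,1]$.}

\smallskip
Parts (1)--(3) turn the diffusions into a monotone coalescing family on one probability space. Parts (4) and (5) show that Kingman's genealogy admits exactly one further parameter, and they give a derivation of the Ewens--Pitman sampling formula from the coalescent. We also show that no coordinate function is in the domain of the generator, a point left undecided in \cite[\S5.1]{Pe}, and we determine when two Poisson--Dirichlet measures are ordered by dominance.

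The system (\ref{sde}) has non-Lipschitz noise and infinitely many reflection terms, which grow linearly in $k$ when $\al>0$. Without properness it has no uniqueness: $X\equiv0$ is a solution. We compare two solutions through their least upper bound $X\vee X'$ in the dominance order. The function $\sum x_i^2$ is strictly increasing for this order, and the reflection terms drop out of It\^o's formula for its value at $X\vee X'$.

The case $\al=0$ is the model of Ethier and Kurtz \cite{EK1}, and the construction in \cite{Pe} follows the method of Borodin and Olshanski \cite{BO}; see \cite{FR} for a general framework. The transition density was found in \cite{FSWX}, and Ethier \cite{Et2} proved that the process stays in $\nabla_\infty$ at positive times. Finite particle systems and Wright--Fisher models converging to it appear in \cite{RW} and \cite{CDERS}. The paper \cite{GRSZ} identifies a dual process and notes that its rates do not depend on $\al$; part (4) explains this. Forman, Pal, Rizzolo, Shi and Winkel \cite{FRSW,FPRW} obtained the diffusion as the ranked masses of a measure-valued process built from marked stable L\'evy processes. Natural coordinates were studied through Dirichlet forms in \cite{Sch} for $\al=0$ and in \cite{Ko} for the Thoma simplex. To our knowledge, (1)--(3) are new even for $\al=0$, and no lookdown construction was known for $\al>0$.

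Several ingredients are borrowed. The noise in (\ref{sde}) is that of the Wright--Fisher flows of Bertoin--Le Gall and Dawson--Li \cite{BLG,DL}. Finite systems of Wright--Fisher type with drifts depending on rank are treated in \cite{IL}, and monotonicity in the dominance order was used for the Young graph in \cite{BG}. Couplings that attain the spectral gap are called efficient in \cite{BK}. The lookdown model is due to Donnelly and Kurtz \cite{DK}. Letting one member of each family produce mutants goes back to the birth process of Feng and Hoppe \cite{FH}. The argument for (5) is close to the classification of operators on branching graphs in \cite{Pe2}.

In \S\ref{s1} we collect the known facts that we need and two lemmas on the dominance order. In \S\ref{s2} we show that proper solutions exist and identify their law. In \S\ref{s3} we prove the comparison principle, complete parts (1) and (2), and derive consequences. In \S\ref{s4} we prove part (3). Parts (4) and (5) are proved in \S\ref{s5}, which does not use \S\S\ref{s2}--\ref{s4}.

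\section{The diffusions, the chains and the dominance order}\label{s1}
\subsection{The diffusions}\label{s11}
The simplex $\sk$ is compact in the topology of coordinatewise convergence. The functions $q_m(x):=\sum_ix_i^{m+1}$, $m\ge1$, are continuous and generate a dense algebra $\Fc\subset C(\sk)$. Put $q_0:=1$. The operator $A$ is the second order operator in $\Fc$ with $A1=0$ and
\begin{equation}\label{Aq}
\begin{gathered}
Aq_m=(m+1)\bigl[(m-\al)q_{m-1}-(m+\te)q_m\bigr],\\
A(q_iq_j)-q_iAq_j-q_jAq_i=2(i+1)(j+1)(q_{i+j}-q_iq_j).
\end{gathered}
\end{equation}
We abbreviate $q:=q_1$, so that $Aq=2(1-\al)-\sigma q$. The following facts are known.

{\bf(A)} \cite{Pe} The closure of $A$ generates a Feller diffusion $\x\al\te(t)$. From any initial point its law converges to the invariant measure $\pd\al\te$. The space $\Fc$ is a union of finite-dimensional $A$-invariant subspaces. Hence a continuous process $X$ for which $f(X(t))-\int_0^tAf(X(s))\,ds$ is a martingale for all $f\in\Fc$ is a copy of the diffusion, and is Markov in the given filtration.

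{\bf(B)} \cite{Et1,FSWX} For each $t>0$ the transition function has a density with respect to $\pd\al\te$ which is bounded on $\sk\times\sk$.

{\bf(C)} \cite{Pi} The measure $\pd\al\te$ is concentrated on points of $\nabla_\infty$ with distinct coordinates. Up to positive constants, the first two correlation functions of the set $\{x_i\}$ are
\begin{equation}\label{corr}
v^{-1-\al}(1-v)^{\te+\al-1},\qquad (vw)^{-1-\al}(1-v-w)^{\te+2\al-1}.
\end{equation}

\subsection{The up/down Markov chains}\label{s12}
Let $\Kb_n$ be the set of Young diagrams with $n$ boxes, and let $\ell=\ell(\la)$ be the number of rows of $\la$. We use two Markov kernels and multiply them as matrices. The kernel $D_n$ from $\Kb_n$ to $\Kb_{n-1}$ shortens row $i$ with probability $\la_i/n$. The kernel $U_n$ from $\Kb_n$ to $\Kb_{n+1}$ lengthens row $i$ with probability $(\la_i-\al)/(n+\te)$ and opens a new row with probability $(\te+\al\ell)/(n+\te)$. Rows are then put in decreasing order. The \emph{Ewens--Pitman distribution} on $\Kb_n$ is the result of applying $U_1\cdots U_{n-1}$ to the one-box diagram.

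Put $c_n:=n(n-1+\te)$. For $n\ge2$, consider the chain on $\Kb_n$ that moves a box from row $i$ to another row $j$ at rate $\la_i(\la_j-\al)$, and from row $i$ to a new row at rate $\la_i(\te+\al\ell)$. Comparing off-diagonal entries, we see that its generator is
\[
A_n=c_n(D_nU_{n-1}-\one)=c_{n+1}(U_nD_{n+1}-\one).
\]
Thus it is the up/down chain of \cite{Pe} run in continuous time. Denote it by $\la^{(n)}(t)$, and put $X^{(n)}(t):=\la^{(n)}(t)/n\in\sk$.

{\bf(D)} If $X^{(n)}(0)$ converges in law, then $X^{(n)}$ converges in law in the Skorokhod space to $\x\al\te$ with the limiting initial distribution. This is the convergence of generators \cite[\S4.1]{Pe} combined with \cite[Chapter 4, Theorem 2.11]{EK2}. Every initial distribution arises in this way.

\subsection{The dominance order}\label{s13}
The order $\preceq$ is closed. Its least element is $0$ and its greatest element is $(1,0,0,\dots)$.

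\begin{lemma}\label{strict}
If $x\preceq y$, then $q(y)-q(x)\ge\sum_k(y_k-x_k)^2$.
\end{lemma}
\begin{proof}
The difference of the two sides is $2\sum_kx_k(y_k-x_k)$. Summation by parts turns it into $2\sum_k(x_k-x_{k+1})(h_k(y)-h_k(x))\ge0$.
\end{proof}

Let $0=G_0\le G_1\le\dots\le G_N\le1$, and let $g\in\mathbb R^N$ have coordinates $g_k=G_k-G_{k-1}$. Denote by $z=z(g)$ the Euclidean projection of $g$ onto the cone $\{z_1\ge\dots\ge z_N\}$. It is classical \cite[\S1.2]{RWD} that the partial sums of $z$ form the least concave majorant of $G$ on $\{0,\dots,N\}$.

\begin{lemma}\label{proj}
{\rm(1)} $\sum_kz_k=G_N$ and $\langle z,g\rangle=|z|^2\le|g|^2$;

{\rm(2)} If $g_k\le g_{k+1}$, then $z_k=z_{k+1}$;

{\rm(3)} $0\le z_N\le(1-G_m)/(N-m)$ for all $m<N$;

{\rm(4)} $|z(g+v)|^2\le|z(g)|^2+2\langle z(g),v\rangle+|v|^2$ for all $v\in\mathbb R^N$.
\end{lemma}
\begin{proof}
The majorant agrees with $G$ at $0$ and $N$, and $z\perp g-z$ for a projection onto a cone. This gives (1). If $z_k>z_{k+1}$, the majorant touches $G$ at $k$, so $g_k\ge z_k>z_{k+1}\ge g_{k+1}$. This gives (2). The majorant does not exceed $G_N$, and its last slope is its smallest one, which gives (3). Finally, $|z|^2=|g|^2-|g-z|^2$. The squared distance $|g-z|^2$ to a closed convex set is a convex function of $g$ with gradient $2(g-z)$, and (4) follows.
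\end{proof}

Now take $x,y\in\sk$ and $G_k=\max(h_k(x),h_k(y))$. As $N\to\infty$, the majorants increase to the least concave majorant of the whole sequence $G$. Its increments form a point $x\vee y\in\sk$, which is the least upper bound of $x$ and $y$. The vectors $z$, padded with zeros, converge to $x\vee y$ in $\sk$. Therefore
\begin{equation}\label{limN}
|z|^2\to q(x\vee y)\qquad\text{as }N\to\infty.
\end{equation}

\section{The stochastic equations}\label{s2}
Here we connect (\ref{sde}) with the operator $A$. We use repeatedly that
\begin{equation}\label{cov}
\int_0^1b(h,u)b(h',u)\,du=2h(1-h')\qquad\text{for }h\le h'.
\end{equation}
Put $L_0:=0$. Then the coordinate $X_k$ of a solution has the finite variation part $-(\te X_k+\al)\,dt+dL_k-dL_{k-1}$, and $d\langle X_k\rangle=2X_k(1-X_k)\,dt$.

\subsection{The law of a proper solution}\label{s21}
When we truncate the system at a level $N$, a term involving $L_N$ remains. The next lemma disposes of it.

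\begin{lemma}\label{bdry}
Let $X$ be a proper solution. Let $X'$ be any solution on the same space, possibly with other parameters, and let $L_k'$ be its reflection terms. Then for all $t$
\[
\lim_{m\to\infty}\lim_{N\to\infty}\frac1{N-m}\,\E\int_0^t(1-H_m)\,dL'_N=0.
\]
\end{lemma}
\begin{proof}
By (\ref{sde}), (\ref{cov}) and Doob's inequality, $\E\sup_{s\le t}|L'_N(s)-\al'Ns|^2$ is bounded in $N$. Hence $L'_N(s)/N\to\al's$ uniformly on $[0,t]$, almost surely and in $L^2$. Since $H_m$ is continuous, the inner limit equals $\al'\,\E\int_0^t(1-H_m)\,ds$. This tends to zero because $X$ is proper.
\end{proof}

For $x\in\sk$ define a step function on $[0,1]$ by $\xi_x(u):=x_k$ for $h_{k-1}(x)<u\le h_k(x)$, and $\xi_x(u):=0$ elsewhere. Then $\int_0^1\xi_x^m\,du=q_m(x)$ for $m\ge1$.

\begin{prop}\label{law}
If $X$ is a proper solution, then for all $m\ge1$
\begin{equation}\label{dq}
dq_m(X)=Aq_m(X)\,dt+\sqrt2\,(m+1)\int_0^1\bigl(\xi_X(u)^m-q_m(X)\bigr)\,W(du,dt).
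\end{equation}
Consequently, $X$ is a copy of $\x\al\te(t)$.
\end{prop}
\begin{proof}
Apply It\^o's formula to $\sum_{k\le N}X_k^{m+1}$. The reflection terms are
\[
(m+1)\Bigl[\sum_{k<N}(X_k^m-X_{k+1}^m)\,dL_k+X_N^m\,dL_N\Bigr].
\]
The sum over $k<N$ vanishes. For every $j<N$ we have $X_N^m\le X_N\le(1-H_j)/(N-j)$, so the integral of the last term tends to zero in $L^1$ by Lemma \ref{bdry}. The $dt$ term is
\[
(m+1)\sum_{k\le N}\bigl[(m-\al)X_k^m-(m+\te)X_k^{m+1}\bigr].
\]
It converges boundedly to $Aq_m(X)$ for almost every $t$; for $m=1$ this uses properness. The stochastic integrals converge in $L^2$ to the one in (\ref{dq}).

By (\ref{dq}), $d\langle q_i(X),q_j(X)\rangle=2(i+1)(j+1)(q_{i+j}-q_iq_j)(X)\,dt$. It\^o's formula and (\ref{Aq}) now show that $X$ solves the martingale problem in (A).
\end{proof}

\subsection{Existence}\label{s22}
\begin{prop}\label{exist}
For every initial distribution there is a filtered probability space carrying a white noise and a proper solution.
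\end{prop}
\begin{proof}
Take the chains in (D), and write $S_k=\la_1+\dots+\la_k$ and $H^{(n)}_k=S_k/n$. We split each jump into two stages. First the box is moved while the rows keep their numbers, a new row receiving the number $\ell+1$. Then the rows are reordered.

If $k\le\ell$, the first stage raises $S_k$ by one at rate $(n-S_k)(S_k-\al k)$ and lowers it by one at rate $S_k(n-S_k+\te+\al k)$. The difference of these rates is $-\te S_k-\al kn$. If $k>\ell$, then $S_k=n$ and the first stage does not change it. The second stage cannot decrease $S_k$, and it changes $S_k$ only if $\la_k-\la_{k+1}\le1$ before the jump. Therefore
\[
H^{(n)}_k(t)=H^{(n)}_k(0)+M^{(n)}_k(t)-\int_0^t(\te H^{(n)}_k+\al k)\,ds+L^{(n)}_k(t).
\]
Here $M_k^{(n)}$ is the compensated sum of the first stage jumps of $H_k^{(n)}$. The process $L_k^{(n)}$ is the sum of its second stage jumps plus $(\te+\al k)\int_0^t\one_{\ell<k}\,ds$. It is nondecreasing and grows only when $X^{(n)}_k-X^{(n)}_{k+1}\le1/n$ just before.

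For $k\le l$, a first stage jump cannot move $S_k$ and $S_l$ in opposite directions. It moves both at rate $2S_k(n-S_l)+O(n)$. So the predictable bracket of $M_k^{(n)}$ and $M^{(n)}_l$ has density $2H_k^{(n)}(1-H_l^{(n)})+O(1/n)$. Since their jumps are at most $1/n$, these martingales are tight, have continuous limits, and have bounded moments of all orders on bounded intervals.

Pass to a subsequence along which $(X^{(n)},M_1^{(n)},M_2^{(n)},\dots)$ converges in law. We may assume that the convergence is almost sure and locally uniform. Then $L^{(n)}_k$ converges as well. The limit $L_k$ is continuous and nondecreasing, and $\int(X_k-X_{k+1})\,dL_k=0$. The limits $M_k$ are martingales in the joint filtration, with $d\langle M_k,M_l\rangle=2H_k(1-H_l)\,dt$ for $k\le l$.

In view of (\ref{cov}), the martingale representation theorem \cite[Theorem 8.2]{DZ} applies to the $\ell^2$-valued martingale $(2^{-k}M_k)$. On an extension of the space it gives a white noise with $dM_k=\int b(H_k,u)\,W(du,dt)$ for all $k$. So $X$ is a solution. By (D) it is a copy of the diffusion, and by (B) and (C) it is proper.
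\end{proof}

\section{The comparison principle}\label{s3}
\subsection{The least upper bound of two solutions}\label{s31}
Parts (1) and (2) of the Main theorem rest on the following inequality.

\begin{prop}\label{comp}
Let $X$ be a proper solution. Let $X'$ be a solution driven by the same noise, with parameters $\al'\ge\al$ and $\te'+\al'\ge\te+\al$. Then
\[
\E\bigl[q(X(t)\vee X'(t))-q(X(t))\bigr]\le e^{-\sigma t}\,\E\bigl[q(X(0)\vee X'(0))-q(X(0))\bigr].
\]
\end{prop}
\begin{proof}
{\bf1.} We first find the equation for $G_k:=\max(H_k,H'_k)$. Put $Y=H'_k-H_k$. By (\ref{cov}), $d\langle Y\rangle\le2|Y|\,dt$, so $\int_0^t\one_{Y>0}Y^{-1}d\langle Y\rangle<\infty$. By the occupation formula, the local time of $Y$ at zero vanishes \cite[Chapter IX, Lemma 3.3]{RY}. Tanaka's formula gives $dG_k=\one_{Y>0}\,dH'_k+\one_{Y\le0}\,dH_k$.

The identity $\te h+\al k=(\te+\al)h+\al(k-h)$ shows that $\te'h+\al'k\ge\te h+\al k$ for $h\in[0,1]$. Therefore
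\begin{equation}\label{dG}
dG_k=\int_0^1b(G_k,u)\,W(du,dt)-(\te G_k+\al k+r_k)\,dt+d\widetilde L_k,
\end{equation}
where $r_k\ge0$ and $d\widetilde L_k=\one_{Y>0}\,dL'_k+\one_{Y\le0}\,dL_k$.

Put $g_k=G_k-G_{k-1}\ge0$. If $G_k=H_k$ and $X_k=X_{k+1}$, then $g_k\le X_k=X_{k+1}\le g_{k+1}$. The same holds for $X'$. Hence $d\widetilde L_k$ is carried by the times when $g_k\le g_{k+1}$.

{\bf2.} Fix $N$, and let $z$ be the projection of $g=(g_1,\dots,g_N)$ from \S\ref{s13}. It depends continuously on $g$. Sum the inequality in Lemma \ref{proj} (4) over a partition of a time interval and let the mesh tend to zero. This gives, on every interval,
\[
d|z|^2\le2\langle z,dg\rangle+\sum_{k\le N}d\langle g_k\rangle,\qquad
\langle z,dg\rangle=\sum_{k<N}(z_k-z_{k+1})\,dG_k+z_N\,dG_N.
\]

Now substitute (\ref{dG}). The coefficients of the $dG_k$ are nonnegative, so the terms with $r_k$ may be dropped. The terms with $d\widetilde L_k$ for $k<N$ vanish by Step 1 and Lemma \ref{proj} (2). By Lemma \ref{proj} (1), the remaining drift in $2\langle z,dg\rangle$ is
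\[
-2\sum_{k\le N}z_k(\te g_k+\al)=-2\te|z|^2-2\al G_N,
\]
and the density of the bracket term is $2\sum_kg_k(1-g_k)\le2G_N-2|z|^2$. Since $G_N\le1$ and $\al<1$, we obtain
\[
d|z|^2\le\bigl[2(1-\al)-\sigma|z|^2\bigr]dt+2z_N(dL_N+dL'_N)+dM
\]
with a square integrable martingale $M$.

{\bf3.} Multiply by $e^{\sigma t}$, integrate and take expectations. By Lemma \ref{proj} (3), $z_N\le(1-H_m)/(N-m)$ for all $m<N$. So the term with $dL_N+dL'_N$ tends to zero as $N\to\infty$, by Lemma \ref{bdry}. Using (\ref{limN}), we find
\[
\E q(X(t)\vee X'(t))\le e^{-\sigma t}\,\E q(X(0)\vee X'(0))+\frac{2(1-\al)}\sigma\,(1-e^{-\sigma t}).
\]
By Proposition \ref{law}, $\E q(X(t))$ satisfies the same relation with equality. It remains to subtract.
\end{proof}

\begin{proof}[Proof of the Main theorem, {\rm(1)} and {\rm(2)}]
If $X'(0)\preceq X(0)$, the right-hand side in Proposition \ref{comp} is zero. By Lemma \ref{strict}, $X(t)\vee X'(t)=X(t)$ almost surely for each $t$. Continuity of the paths gives (2).

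Applying (2) in both directions, we get pathwise uniqueness of proper solutions. Together with Proposition \ref{exist} and the Yamada--Watanabe theorem in its general form \cite{Ku}, this shows that the proper solution from a given point is adapted to $W$. Its law was identified in Proposition \ref{law}.
\end{proof}

\subsection{Some consequences}\label{s32}
We first return to the drift in (\ref{gen}).

{\bf The flux through the ranks.} {\em For a proper solution starting from $x$ and for $t>0$,}
\[
L_k(t)-(\te+\al k)t\longrightarrow1-\sum_ix_i\qquad\text{\em in $L^2$ as }k\to\infty.
\]

Indeed, $H_k(s)\to1$ almost surely for each $s>0$, by (B) and (C). So the stochastic integral in (\ref{sde}) tends to zero by (\ref{cov}), and the claim follows from (\ref{sde}).

Thus the mass that the first $k$ coordinates lose through the drift comes back through collisions between $X_k$ and $X_{k+1}$. For the solution $X\equiv0$ we have $L_k=\al kt$, and the drift is cancelled exactly. The diffusion is the greatest solution, and it leaves the origin at once.

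{\bf The domain of the generator.} {\em No coordinate function $x_k$ belongs to the domain of the generator, either in $C(\sk)$ or in $L^2(\sk,\pd\al\te)$.}

Otherwise, for the stationary solution, the finite variation part of $X_k$ would be absolutely continuous. By (C), the measures $dL_k$ and $dL_{k-1}$ live on a set of times of Lebesgue measure zero. So we would have $L_k=L_{k-1}$. But stationarity gives $\E[L_k(t)-L_{k-1}(t)]=t\,(\te\,\E X_k+\al)>0$.

{\bf Comparison of Poisson--Dirichlet measures.} {\em Random points $X$ and $X'$ with laws $\pd\al\te$ and $\pd{\al'}{\te'}$ can be coupled so that $X'\preceq X$ if and only if $\al'\ge\al$ and $\te'+\al'\ge\te+\al$.}

For sufficiency, run the two proper solutions from the same point, apply part (2), and take a limit point of their joint law as $t\to\infty$. For necessity, note that $\sum_i(x_i-r)^+=\sup_{k\ge0}(h_k(x)-kr)$ is increasing in the dominance order. By (\ref{corr}), its mean under $\pd\al\te$ is $1-r^{1-\al+o(1)}$ as $r\to0$, and $(1-r)^{\te+\al+1+o(1)}$ as $r\to1$.

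\begin{note}
For a proper solution, put $dB_k=X_k^{-1/2}\,W((H_{k-1},H_k],dt)$. These are independent Brownian motions, and (\ref{sde}) becomes
\[
dX_k=\sqrt{2X_k}\,dB_k-X_k\sum_j\sqrt{2X_j}\,dB_j-(\te X_k+\al)\,dt+dL_k-dL_{k-1}.
\]
The proof of Proposition \ref{law} gives uniqueness in law for proper solutions of this system too. Our pathwise statements refer to the noise $W$. We do not prove pathwise uniqueness with respect to the $B_k$.
\end{note}

\section{Coalescence of solutions}\label{s4}
In this section we prove part (3). Let $X$ and $X^+$ be the proper solutions starting from $0$ and from $(1,0,0,\dots)$. By part (2), every proper solution lies between them. Put $\Delta:=q(X^+)-q(X)$. By Lemma \ref{strict}, $\Delta\ge0$, and $\Delta(t)=0$ only if $X(t)=X^+(t)$. By (\ref{dq}),
\begin{equation}\label{dD}
d\Delta=-\sigma\Delta\,dt+dM,\qquad d\langle M\rangle=8\,V(X,X^+)\,dt,
\end{equation}
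where
\[
V(x,y):=\int_0^1(\xi_y-\xi_x)^2\,du-\bigl(q(y)-q(x)\bigr)^2.
\]
So $e^{\sigma t}\Delta(t)$ is a nonnegative martingale starting from $1$. It stays at zero after its first zero, which we call $\tau$. Since $\Delta\le1$,
\[
\P(\tau>t)\ge\E\Delta(t)=e^{-\sigma t}.
\]
For the upper bound we show that $V$ is usually much larger than $\Delta^2$.

\subsection{A lower bound for the noise}\label{s41}
Put $\kappa:=(1-\al)/10$. For $\delta_0>0$, let $\Rc(\delta_0)$ be the set of $x\in\nabla_\infty$ with the following property. For every $\delta=2^{-j}\le\delta_0$ there is a $K$ such that
\begin{equation}\label{reg}
x_k-x_{k+1}\ge\delta\quad\text{for all }k\le K,\qquad 1-h_K(x)\le\delta^\kappa.
\end{equation}

\begin{lemma}\label{typical}
The $\pd\al\te$-measure of $\Rc(\delta_0)$ tends to one as $\delta_0\to0$.
\end{lemma}
\begin{proof}
For small $\delta$ put $r=\delta^{1/5}$, and let $K$ be the number of coordinates exceeding $r$. If the first condition in (\ref{reg}) fails, two coordinates greater than $r/2$ are within $\delta$ of each other. By (\ref{corr}) this has probability $O(\delta r^{-4})=O(\delta^{1/5})$. Also by (\ref{corr}), the mean of $1-h_K$ is $O(r^{1-\al})=O(\delta^{2\kappa})$. So the second condition fails with probability $O(\delta^\kappa)$. Both bounds are summable over $\delta=2^{-j}$.
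\end{proof}

\begin{lemma}\label{noise}
Put $\eps:=\kappa/3$. For each $\delta_0$ there are $c,\Delta_0>0$ with the following property. If $x\in\Rc(\delta_0)$, $y\in\nabla_\infty$ and $\Delta:=q(y)-q(x)\in(0,\Delta_0]$, then $V(x,y)\ge c\,\Delta^{2-\eps}$.
\end{lemma}
\begin{proof}
Choose $\delta=2^{-j}$ with $\Delta^{1/3}\le\delta<2\Delta^{1/3}$. For small $\Delta_0$ we have $\delta\le\delta_0$, and we take $K$ from (\ref{reg}). Put $I=\int(\xi_y-\xi_x)^2du$ and $\eta=16I/\delta^2$. If $\eta\ge\delta/4$, then $I\ge\Delta/64$. Suppose now that $\eta<\delta/4$.

For $k\le K$, let $j_k$ be the number of coordinates of $y$ exceeding $x_k-\delta/4$, and put $j_0=0$. The functions $\xi_x$ and $\xi_y$ exceed $x_k-\delta/4$ on the intervals $(0,h_k(x)]$ and $(0,h_{j_k}(y)]$, respectively. On the symmetric difference of these intervals $|\xi_y-\xi_x|\ge\delta/4$. Hence
\[
|h_{j_k}(y)-h_k(x)|\le\eta.
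\]
So the sum of the $y_i$ with $j_{k-1}<i\le j_k$ is within $2\eta$ of $x_k$. Since $x_k\ge\delta$, this sum lies strictly between $x_k/2$ and $3x_k/2$, while each of its terms exceeds $3x_k/4$. There is therefore exactly one term. Thus $j_k=k$ and $|y_k-x_k|\le2\eta$ for all $k\le K$. It follows that
\[
\Delta=\sum_{k\le K}(y_k^2-x_k^2)+\int_{h_K(y)}^1\xi_y\,du-\int_{h_K(x)}^1\xi_x\,du\le4\eta+\eta+\sqrt{\delta^\kappa I},
\]
by the Cauchy--Schwarz inequality on $(h_K(x),1]$. Hence either $I\ge\delta^2\Delta/160$ or $I\ge\Delta^2/(4\delta^\kappa)$.

In all cases $I\ge\Delta^{2-\eps}/160$. As $V=I-\Delta^2$, the claim follows once $\Delta_0$ is small enough.
\end{proof}

\subsection{The tail of the coalescence time}\label{s42}
Write $\Rc=\Rc(\delta_0)$. Call a time interval $[j-1,j]$ \emph{good} if $X$ spends at least half of it in $\Rc$, and \emph{bad} otherwise. During a bad interval, $X$ spends time at least $1/4$ outside $\Rc$ after the moment $j-3/4$. By (B) and Markov's inequality, the conditional probability of this given the past up to time $j-1$ is at most a constant times the $\pd\al\te$-measure of the complement of $\Rc$. Using Lemma \ref{typical}, fix $\delta_0$ so that this conditional probability is at most $e^{-2\sigma}$.

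\begin{lemma}\label{step}
There is a constant $C_1$ such that for all $j\ge1$
\[
\P\bigl(\tau>j\text{ and }[j-1,j]\text{ is good}\bigr)\le C_1\,\E\Delta(j-1).
\]
\end{lemma}
\begin{proof}
Let $a(t)$ be the time spent by $X$ in $\Rc$ during $[j-1,t]$. With $c$ and $\eps$ from Lemma \ref{noise}, put
\[
F(s):=\int_0^s\exp\Bigl(-\frac{w^\eps}{4c\eps^2}\Bigr)dw,\qquad \phi(r,s):=F(sr^{-1/\eps}).
\]
The function $\phi$ is bounded, and is increasing and concave in $s$. Direct differentiation gives $\partial_r\phi=4c\,s^{2-\eps}\partial_s^2\phi$.

Let $\zeta$ be the first time after $j-1$ at which $a=1/2$, or $\Delta\ge\Delta_0$, or $\Delta=0$, or $t=j$. Take $\eta>0$. By It\^o's formula, (\ref{dD}) and Lemma \ref{noise}, the process $\phi(\frac12+\eta-a(t),\Delta(t))$ is a supermartingale on $[j-1,\zeta]$. Since $F(s)\le s$, its initial value is at most $2^{1/\eps}\Delta(j-1)$. Letting $\eta\to0$, we get
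\[
F(\infty)\,\P\bigl(a(\zeta)=\tfrac12,\ \Delta(\zeta)>0\bigr)\le2^{1/\eps}\,\E\Delta(j-1).
\]
On the event in the statement, either $a(\zeta)=1/2$ and $\Delta(\zeta)>0$, or $\Delta\ge\Delta_0$ at some time in $[j-1,j]$. Since $\Delta$ is a nonnegative supermartingale, the latter has probability at most $\E\Delta(j-1)/\Delta_0$.
\end{proof}

\begin{proof}[Proof of the Main theorem, {\rm(3)}]
Let $t$ be an integer. Split the event $\{\tau>t\}$ according to the last good interval in $[0,t]$, if there is one. By Lemma \ref{step} and the choice of $\delta_0$,
\[
\P(\tau>t)\le e^{-2\sigma t}+\sum_{j=1}^tC_1e^{-\sigma(j-1)}e^{-2\sigma(t-j)}\le Ce^{-\sigma t}.
\]
The bound extends to all $t$ by monotonicity, with a larger $C$.
\end{proof}

\section{The genealogy}\label{s5}
\subsection{The first $n$ levels}\label{s51}
We record only the partition of the levels into types. We say that a birth with sisters at $i<j$, or an immigration at $j$, is an \emph{event of level $j$}.

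For $-\al<\te<0$ the model is changed as follows. There is no immigration. Consider the births at $(1,j)$ in which $j$ is marked, and the births at $(1,2)$ in which $1$ is marked. These always produce a new type, and each of them has rate $\al$. We lower each of these rates to $\al+\te$. For all parameters, the events of level at most $n$ then have total rate $c_n$ when $n\ge2$.

The outcome of an event of level $j$ depends only on the partition of the levels below $j$. The event does not change that partition, because a lower sister can mutate only if she is the sole carrier of her type below $j$. So the partitions $\Pi_n(t)$ of $[n]:=\{1,\dots,n\}$ are consistent finite Markov chains. Together they define a partition $\Pi(t)$ of all the levels.

An event of level at most $n$ pushes the individual at level $n$ out of $[n]$. Hence the generator of $\Pi_n$ has the form
\[
Q_n=c_n(R_nJ_n-\one).
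\]
Here $R_n$ is restriction to $[n-1]$. The kernel $J_n$ turns a partition of $[n-1]$ into a partition of $[n]$ by one event, chosen in proportion to its rate.

Let $\La_n(\la,\cdot)$ be the uniform distribution on partitions of $[n]$ with block sizes $\la$. Clearly $\La_nR_n=D_n\La_{n-1}$. The mutation rule was designed to give the companion identity.

\begin{prop}\label{inter}
For $n\ge2$ we have $\La_{n-1}J_n=U_{n-1}\La_n$.
\end{prop}
\begin{proof}
Start from an exchangeable law on partitions of $[n-1]$. Fix a partition $\rho$ of $[n]$ with $\ell$ blocks. For a block $B$ of $\rho$, let $p_B$ be the initial probability of any one partition whose block sizes are those of $\rho$ with one element of $B$ removed. An event, together with its outcome and $\rho$, determines the previous partition. We list the events leading to $\rho$.

{\bf1.} A birth without mutation has both sisters $i<j$ in one block $B$, and the previous partition has probability $p_B$. Its rate is $2$, less the rate of the marks that would cause a mutation. A mark on $j$ does so exactly when $i=\min B$. A mark on $i$ does so exactly when $i$ and $j$ are the two smallest elements of $B$. So for $|B|\ge2$ the total rate is
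\[
|B|(|B|-1)-\al(|B|-1)-\al=|B|\,(|B|-1-\al).
\]

{\bf2.} Any other event creates a singleton $B=\{v\}$, and again the previous partition has probability $p_B$. Either $v$ is an immigrant, at rate $\te$, or $v$ is a marked sister. In the second case the other sister is the minimum of another block of $\rho$. Each of these $\ell-1$ minima, above or below $v$, contributes rate $\al$. The total is $\te+\al(\ell-1)$. For $\te<0$ the total is the same, since the rate has been lowered for exactly one of these minima: the level $1$ if $v>1$, and the level $2$ if $v=1$.

Therefore the probability of $\rho$ after applying $J_n$ is
\[
\frac1n\biggl[\,\sum_{|B|\ge2}|B|\,\frac{|B|-1-\al}{n-1+\te}\,p_B+\sum_{|B|=1}\frac{\te+\al(\ell-1)}{n-1+\te}\,p_B\biggr].
\]
This is also the probability of obtaining $\rho$ by adding an element with the probabilities defining $U_{n-1}$ and then relabelling the $n$ elements uniformly.
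\end{proof}

The two identities give $\La_nQ_n=A_n\La_n$. Suppose that $\Pi(0)$ is exchangeable. By the criterion of Rogers and Pitman \cite{RP}, $\Pi_n(t)$ is then exchangeable for every $t$, and its block sizes form a Markov chain with generator $A_n$. This is the first claim of part (4).

{\bf The Ewens--Pitman formula from the coalescent.} {\em Let $\te\ge0$. Run Kingman's coalescent on $[n]$, with each pair of lineages merging at rate $2$ and each lineage killed at rate $\te$, until one lineage is left. At every time, order the lineages by their smallest descendants. Now read the forest forward in time, giving a new type to each root and applying the mutation rule at each branch point. The types of the leaves have the Ewens--Pitman distribution.}

Indeed, the passage from $k-1$ to $k$ ordered lineages is the kernel $J_k$, independently for different $k$. By Proposition \ref{inter}, $J_2\cdots J_n=U_1\cdots U_{n-1}\La_n$.

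\subsection{The limit of the frequencies}\label{s52}
Recall that the \emph{paintbox} with frequencies $y\in\sk$ is built from independent uniform points in $[0,1]$. Two indices are in one block if their points fall in the same interval $(h_{k-1}(y),h_k(y)]$. By Kingman's theorem \cite[Chapter 2]{Pi}, every exchangeable partition is a mixture of paintboxes.

Let $\Pi(0)$ be the paintbox with frequencies $x$, and let $X^{(n)}(t)$ be the ranked block sizes of $\Pi_n(t)$ divided by $n$. Write $\|\cdot\|$ for the supremum norm on sequences; it induces the topology of $\sk$. The next statement completes part (4).

\begin{prop}\label{unif}
There is a copy $X$ of $\x\al\te$, starting from $x$, such that for every $T$, almost surely,
\[
\sup_{t\le T}\|X^{(n)}(t)-X(t)\|=O\bigl(\sqrt{\log n/n}\,\bigr).
\]
\end{prop}
\begin{proof}
Put $\eps_n=2\sqrt{\log n/n}$. Fix $t$, and represent $\Pi(t)$ as a paintbox with random frequencies $y$. For $m\ge n$, the Dvoretzky--Kiefer--Wolfowitz inequality shows that the empirical distribution function of the first $m$ points is within $\eps_n$ of the identity, except with probability $2n^{-8}$. Ranking is a contraction for $\|\cdot\|$, so in that case $\|X^{(m)}(t)-y\|\le2\eps_n$. Hence
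\[
\P\bigl(\|X^{(m)}(t)-X^{(n)}(t)\|>4\eps_n\bigr)\le4n^{-8}.
\]
Apply this for all $m\in[n,2n]$ and all $t$ in a grid of mesh $n^{-2}$ in $[0,T]$. In one cell of the grid, the number of events of level at most $2n$ is Poisson with bounded mean. It exceeds $\log n$ with probability $O(n^{-8})$, and each event changes $X^{(m)}$ by at most $1/n$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\[
\max_{n\le m\le2n}\ \sup_{t\le T}\|X^{(m)}(t)-X^{(n)}(t)\|\le5\eps_n.
\]
Summing along $n,2n,4n,\dots$, we obtain uniform convergence at the stated rate. Since $X^{(n)}(0)\to x$, the limit is identified by (D).
\end{proof}

\subsection{All exchangeable inheritance rules}\label{s53}
Let $\te\ge0$, and keep the births and immigrations of the lookdown model. An \emph{inheritance rule} chooses one of three outcomes at each birth $(i,j)$: both sisters inherit the type, the upper one receives a new type, or the lower one does. The probabilities may depend in any way on $i$, $j$ and the partition of the levels below $j$. We require that this partition is not changed, so the last outcome is allowed only if $i$ is a singleton in it.

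Every such rule defines consistent chains $\Pi_n$. We say that it \emph{preserves exchangeability} if each $\Pi_n$ takes exchangeable laws to exchangeable laws.

\begin{proof}[Proof of the Main theorem, {\rm(5)}]
The assumption means that $\La_nQ_n=\widetilde A_n\La_n$ for a generator $\widetilde A_n$ on $\Kb_n$. By \cite{RP}, it governs the block sizes. As in \S\ref{s51}, $\widetilde A_n=c_n(D_n\widetilde U_{n-1}-\one)$ for some Markov kernel $\widetilde U_{n-1}$ that adds one box. Consistency of the chains gives $\widetilde A_{n+1}D_{n+1}=D_{n+1}\widetilde A_n$.

The operator $D_{n+1}$ is injective on functions. To see this, take the lexicographically largest $\mu$ with $f(\mu)\ne0$, and lengthen its first row; at the resulting diagram $D_{n+1}f\ne0$. Cancelling $D_{n+1}$, we obtain
\begin{equation}\label{commut}
c_{n+1}(\widetilde U_nD_{n+1}-\one)=c_n(D_n\widetilde U_{n-1}-\one),\qquad n\ge2.
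\end{equation}

For $\mu\in\Kb_n$, write $w(\mu,a)/(n+\te)$ for the probability that $\widetilde U_n$ lengthens a given row of length $a$, equal rows being treated alike. Let $a=0$ stand for opening a new row. Then
\begin{equation}\label{norm}
\sum_{i\le\ell(\mu)}w(\mu,\mu_i)+w(\mu,0)=|\mu|+\te.
\end{equation}
Consider moving a box from a row of length $d$ to another row of length $a$, where $d\ne a+1$. This changes the diagram, and the result determines $a$ and $d$. The corresponding entry of (\ref{commut}) gives $w(\mu,a)=w(\mu',a)$, where $\mu'$ is $\mu$ with the row of length $d$ shortened by one.

Apply this repeatedly. For $a\ge1$, it removes all the other rows of length at most $a$ and shortens the longer ones to $a+1$. So $w(\mu,a)=w_m(a)$ depends only on $a$ and the number $m$ of rows longer than $a$. Likewise, $w(\mu,0)=v_\ell$ depends only on $\ell=\ell(\mu)$.

Define $\al$ by $v_1=\te+\al$, and use (\ref{norm}) three times. The one-row diagrams give $w_0(a)=a-\al$. The one-column diagrams give $v_\ell=\te+\al\ell$. The diagram with $m$ rows of length $a+1$ and one row of length $a$ gives $w_m(a)=a-\al$. Thus $\widetilde U_n=U_n$ and $\widetilde A_n=A_n$. Finally, $w_0(1)\ge0$ and $v_\ell\ge0$ for all $\ell$, which forces $0\le\al\le1$.
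\end{proof}

\end{document}
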